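\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\E}{\mathbb E}
\newcommand{\st}[2]{\par\bigskip\noindent{\bf #1} {\itshape #2}\par\medskip}

\title{The largest sum of character codegrees in finite groups\\
with a given number of prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_c(G)$ be the sum of the codegrees of the irreducible characters of a finite
group $G$ of order $n$. Lewis and Yan showed that the inequality $S_c(G)\le S_c(C_n)$
holds if $n$ has at most $99$ prime divisors, but fails in general. They asked for the
largest number of prime divisors that guarantees it. We solve this problem by finding,
for every $t$, the supremum of $S_c(G)/S_c(C_n)$ over the non-cyclic groups whose order
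has at most $t$ prime divisors. It is the larger of $\frac7{11}$ and
$\frac1{126}\prod_{i=3}^t\frac{p_i(p_i+1)}{p_i^2+1}$, where $p_i$ is the $i$-th prime.
In particular, the required number lies between $1.58\cdot10^{108}$ and
$1.60\cdot10^{108}$. We also determine the maximal order of $S_c(G)/S_c(C_n)$ as a
function of $n$, and we prove a bound for metacyclic groups which Lewis and Yan suggested.
\end{abstract}

\section{Introduction}

All groups in this paper are finite, and $C_n$ is the cyclic group of order $n$. Write
$\psi(G)$ for the sum of the orders of the elements of $G$. H.~Amiri, S.M.~Jafarian Amiri
and I.M.~Isaacs [1] proved that $C_n$ has the largest value of $\psi$ among the groups of
order $n$. M.~Herzog, P.~Longobardi and M.~Maj [5] then found the sharp bound
$\psi(G)\le\frac7{11}\psi(C_n)$ for non-cyclic groups. Further results on groups with a
large value of $\psi$ can be found in [2] and [6].

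There is a dual invariant. The codegree of $\chi\in\Irr(G)$, as defined by G.~Qian,
Y.~Wang and H.~Wei [9], is $\cod\chi=|G:\ker\chi|/\chi(1)$. Set
$$S_c(G)=\sum_{\chi\in\Irr(G)}\cod\chi .$$
The codegree of a linear character is its order, so $S_c(G)=\psi(G)$ for abelian $G$.

M.L.~Lewis and Q.~Yan [8] studied the inequality $S_c(G)\le S_c(C_n)$, where $n=|G|$.
They proved it for several classes of groups, among them all groups whose order has at
most $99$ prime divisors. They also showed that it fails for certain Frobenius groups with
a complement of order $3$ and with an undetermined, very large, number of prime divisors.
They raised the problem of finding the largest $t$ such that the inequality holds whenever
$n$ has at most $t$ prime divisors (see [8], the end of Section 3 and Section 4).

We solve this problem by determining the best upper bound for every $t$. Let
$p_1=2,\ p_2=3,\dots$ be the primes in increasing order, and put
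$$R_t=\frac1{126}\prod_{i=3}^t\frac{p_i(p_i+1)}{p_i^2+1},$$
an empty product being $1$. The following is the main theorem of the paper.

\st{Theorem 1}{Let $G$ be a non-cyclic group of order $n$, where $n$ has at most $t$
distinct prime divisors. Then
$$S_c(G)\le\max\Big\{\frac7{11},\,R_t\Big\}\,S_c(C_n),$$
and the inequality is strict if $G$ is non-abelian.}

The constant cannot be lowered for any $t$. The value $\frac7{11}$ is attained by
$C_2\times C_2$. The value $R_t$ is approached by the following groups, which modify the
construction of [8] by using $S_3$ in place of $C_3$.

\st{Proposition 2}{Let $t\ge3$ and $j\ge1$, and let
$$G_{t,j}=\Big(\prod_{i=3}^t(\mathbb Z/p_i^{\,j}\mathbb Z)^2\Big)\rtimes S_3,$$
where $S_3$ acts on each factor through its two-dimensional integral reflection
representation. If $n=|G_{t,j}|$, then
$$S_c(G_{t,j})\ge(1-7\cdot5^{-j})\,R_t\,S_c(C_n).$$}

These two results answer the question of Lewis and Yan.

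\st{Theorem 3}{Let $t_0$ be the largest integer $t$ such that
$\prod_{i=3}^t\frac{p_i(p_i+1)}{p_i^2+1}\le126$. Then $S_c(G)<S_c(C_{|G|})$ for every
non-cyclic group $G$ whose order has at most $t_0$ prime divisors. On the other hand,
$S_c(G)>S_c(C_{|G|})$ for some solvable group $G$ whose order has $t_0+1$ prime divisors.
Moreover,
$$1.58\cdot10^{108}<t_0<1.60\cdot10^{108}.$$}

They also show by how much the inequality can fail. Here $\gamma$ is Euler's constant.

\st{Corollary 4}{As $G$ runs over all finite groups,
$$\limsup_{|G|\to\infty}\ \frac{S_c(G)}{S_c(C_{|G|})\log\log|G|}=\frac{5e^\gamma}{2268}.$$}

Our method adapts that of [5]. There, a large value of $\psi(G)$ is shown by averaging to
force a normal cyclic Sylow subgroup for the largest prime. The sum is then evaluated from
the action of a complement on this subgroup. For codegrees, averaging forces a normal
\emph{abelian} Sylow subgroup; this was observed for the largest prime in [8, Theorem 1.3].
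We apply the argument to all large primes at once and obtain a normal abelian Hall subgroup
$A$. We then show that, in a counterexample to Theorem 1, $G/C_G(A)$ has order at most $6$,
and we treat the possible quotients one by one. The identity
$\prod_p\frac{p^2+1}{p^2-1}=\frac52$ of Ramanujan, which is used in [5], appears here in the
evaluation of $R_t$.

Our last result concerns non-abelian semidirect products of cyclic groups of coprime orders.
For these, Lewis and Yan proved the bound $\frac8{21}S_c(C_n)$ and suggested that
$\frac27$ is the right constant [8, Theorem 1.2 and the remark after its proof].

\st{Theorem 5}{Let $G=A\rtimes H$ be a non-abelian group of order $n$, where $A$ and $H$
are cyclic of coprime orders. Then $S_c(G)\le\frac27S_c(C_n)$, with equality if and only if
$G\cong S_3\times C_k$ and $(k,6)=1$.}

\section{Preliminary results}

The letter $p$ always denotes a prime. For a group $G$ of order $n$ we write
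$$\rho(G)=\frac{S_c(G)}{n^2},\qquad w(n)=\frac{n^2}{\psi(C_n)},\qquad
\kappa(G)=\frac{S_c(G)}{S_c(C_n)}=\rho(G)\,w(n).$$
The function $\kappa$ is multiplicative on direct products of groups of coprime orders
[8, Lemma 2.1]. We also use the notation
$$M_t=\prod_{i=1}^t\Big(1+\frac1{p_i}\Big),\qquad f(p)=\frac{p(p+1)}{p^2+1},\qquad
h(b)=1-\frac1b+\frac1{b^2}.$$
Note that $h$ is increasing on $[2,\infty)$ and that $(1+\frac1p)h(p)=1+p^{-3}$. For
$p\ge5$, the function $f$ is decreasing and $1+p^{-3}<f(p)<\frac65$.

We begin with the known facts on abelian groups.

\st{Lemma 2.1}{Let $n$, $a$ and $b$ be positive integers.
\begin{enumerate}
\item[$(1)$] The function $w$ is multiplicative and $w(p^a)=(1+p^{-1})/(1+p^{-2a-1})$.
In particular, $w(n)\le M_t$ if $n$ has at most $t$ prime divisors.
\item[$(2)$] $\psi(C_a)\psi(C_b)\le\psi(C_{ab})$.
\item[$(3)$] If $G$ is abelian and non-cyclic, then $\kappa(G)\le\frac7{11}$.
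\end{enumerate}}

\noindent Proof. Part (1) follows from $\psi(C_{p^a})=(p^{2a+1}+1)/(p+1)$ [5, Lemma 2.9].
Part (2) follows from multiplicativity and [8, Lemma 2.2(4)]. Part (3) is the abelian case
of [5, Theorem 1]. \qed

\bigskip

Next comes the averaging step.

\st{Lemma 2.2}{If $\rho(G)\ge(p+1)/p^2$, then $G$ has a normal abelian Sylow $p$-subgroup.}

\noindent Proof. Let $k(G)=|\Irr(G)|$ and let $P$ be a Sylow $p$-subgroup. Each codegree is
at most $|G|$, so $\rho(G)\le k(G)/|G|$. By [4, Lemma 2], we have $k(G)/|G|\le k(P)/|P|$,
and $k(G)/|G|\le1/p$ if $P$ is not normal. If $P$ is non-abelian, then
$k(P)/|P|<(p+1)/p^2$ by [8, Section 2]. \qed

\bigskip

Let $N\trianglelefteq G$. A \emph{random character} of $N$ is a character
$\theta\in\Irr(N)$ chosen with probability $\theta(1)^2/|N|$ (the Plancherel measure), and
$\E$ denotes expectation. We write $o(\theta)$ for the size of the $G$-orbit of $\theta$,
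and $K_\theta$ for the core of $\ker\theta$ in $G$. The definitions give
\begin{equation}\label{rho}
\rho(G)=\E\Big[\frac1{\chi(1)^3\,|\ker\chi|}\Big],
\end{equation}
where $\chi$ is a random character of $G$.

\st{Lemma 2.3}{Let $N\trianglelefteq G$ and let $\theta$ be a random character of $N$.
\begin{enumerate}
\item[$(1)$] $\rho(G)\le\E\big[o(\theta)^{-3}\,\theta(1)^{-3}\,|K_\theta|^{-1}\big]$.
\item[$(2)$] If $N$ is abelian of index $m$, then
$\rho(G)\ge m^{-3}\big(\E[|K_\theta|^{-1}]-\Pr(o(\theta)<m)\big)$.
\item[$(3)$] If $M\trianglelefteq G$ and $M\le N$, then $\Pr(M\le K_\theta)=1/|M|$.
\item[$(4)$] If $M_1,\dots,M_r\le N$ are non-trivial normal subgroups of $G$ of pairwise
coprime orders, then $\E[|K_\theta|^{-1}]\le\prod_ih(|M_i|)$.
\end{enumerate}}

\noindent Proof. Give the pair $(\chi,\theta)\in\Irr(G)\times\Irr(N)$ the probability
$\chi(1)\theta(1)[\chi_N,\theta]/|G|$. By Frobenius reciprocity, $\chi$ and $\theta$ are
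then random characters of $G$ and $N$. If $\chi$ lies over $\theta$, Clifford's theorem
[7, Chapter 6] gives $\chi(1)\ge o(\theta)\theta(1)$ and $N\cap\ker\chi=K_\theta$. So (1)
follows from \eqref{rho}. If $N$ is abelian and $o(\theta)=m$, then $\chi=\theta^G$ has
degree $m$ and kernel $K_\theta$. This gives (2).

Part (3) holds because the squares of the character degrees of $N/M$ add up to $|N|/|M|$.
Apply (3) to the products of the $M_i$. It shows that the events $M_i\le K_\theta$ are
independent. Since $|K_\theta|$ is at least the product of those $|M_i|$ for which the event
occurs, (4) follows. \qed

\bigskip

Small normal subgroups for Lemma 2.3(4) are supplied by the next remark.

\st{Lemma 2.4}{Let $P$ be a non-trivial abelian normal $p$-subgroup of $G$. Suppose that
$G/C_G(P)$ is abelian of exponent dividing $p^r-1$. Then $P$ contains a non-trivial normal
subgroup of $G$ of order at most $p^r$.}

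\noindent Proof. A minimal normal subgroup of $G$ inside $P$ is an irreducible module for
this abelian group. It is therefore the additive group of a field generated over
$\mathbb F_p$ by $(p^r-1)$-th roots of unity. \qed

\bigskip

We now turn to estimates for products over primes. We use two published results. Here
$\pi(u;q,a)$ is the number of primes $p\le u$ with $p\equiv a\pmod q$.

\st{Proposition 2.5}{The following estimates hold.
\begin{enumerate}
\item[$(1)$] {\rm(Rosser and Schoenfeld [10, Theorems 2 and 8])} For $u\ge286$,
$$\Big|\frac1{e^\gamma\log u}\prod_{p\le u}\frac p{p-1}-1\Big|<\frac1{2\log^2u},\qquad
\frac u{\log u-\frac12}<\pi(u)<\frac u{\log u-\frac32}.$$
\item[$(2)$] {\rm(Bennett, Martin, O'Bryant and Rechnitzer [3, Corollary 1.6])} For
$3\le q\le1200$, $(a,q)=1$ and $u\ge50q^2$,
$$\frac u{\varphi(q)\log u}<\pi(u;q,a)<\frac u{\varphi(q)\log u}\Big(1+\frac5{2\log u}\Big).$$
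\end{enumerate}}

\st{Lemma 2.6}{Let $c=5e^\gamma/2268$, so that $1/c=254.6780\ldots$.
\begin{enumerate}
\item[$(1)$] $252R_t\le M_t<276R_t$ for all $t\ge2$.
\item[$(2)$] If $\ell=\log p_t\ge160$, then $|R_t/c-\ell|<0.51/\ell$. In particular,
$R_t>0.62$.
\end{enumerate}}

\noindent Proof. We have $M_t/R_t=252\prod_{i=3}^t(1+p_i^{-2})$ and
$\prod_{p\ge5}(1+p^{-2})=10.8/\pi^2<1.0943$. This proves (1).

For (2), put $x=p_t$. We have $f(p)=\frac p{p-1}\cdot\frac{p^2-1}{p^2+1}$ and
$f(2)f(3)=\frac{36}{25}$. Hence Ramanujan's identity gives
$$R_t=\frac5{2268}\prod_{p\le x}\frac p{p-1}\ \prod_{p>x}\frac{p^2+1}{p^2-1}.$$
The last product lies between $1$ and $e^{2/x}$. Now apply Proposition 2.5(1). \qed

\st{Lemma 2.7}{Suppose that $\ell=\log x\ge160$. For $(a,q)=1$, let $\Pi(q,a)$ be the set of
primes $p\equiv a\pmod q$ with $10^4<p\le x$. Let $\Pi_3$ be the set of all primes
$p\equiv1\pmod3$ with $p\le x$.
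\begin{enumerate}
\item[$(1)$] The product $\prod_{p\in\Pi(q,a)}h(p)$ is less than $0.258$ if $q\in\{3,4\}$,
and less than $0.508$ if $q=5$.
\item[$(2)$] $\prod_{p\in\Pi_3}h(p)<0.118$.
\end{enumerate}}

\noindent Proof. (1) Put $z=10^4$. Partial summation and Proposition 2.5(2) give
$$\varphi(q)\sum_{p\in\Pi(q,a)}\frac1p>\log\frac{\ell}{\log z}
-\frac1{\log z}\Big(1+\frac5{2\log z}\Big)>2.716.$$
Since $h(p)\le\exp(-p^{-1}+p^{-2})$, the product is less than
$\exp(-2.716/\varphi(q)+10^{-4})$.

(2) Let $\xi$ be the non-trivial Dirichlet character modulo $3$, and let
$U=\prod_{p\in\Pi_3}(1-1/p)$. Then
$$U^2=\frac32\ \prod_{p\le x}\Big(1-\frac1p\Big)\ \prod_{p\le x}\Big(1-\frac{\xi(p)}p\Big)
\prod_{p\le x,\ p\equiv2\,(3)}\Big(1-\frac1{p^2}\Big)^{-1}.$$
The first product is less than $0.00351$ by Proposition 2.5(1). The third is less than
$\frac{\pi^2}6\cdot\frac89\cdot\frac{48}{49}<1.433$.

For the second product, recall that $\prod_p(1-\xi(p)/p)$ converges to
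$1/L(1,\xi)=3\sqrt3/\pi$. By Proposition 2.5(2), we have
$|\pi(u;3,1)-\pi(u;3,2)|<\frac54u/\log^2u$ for $u\ge x$. Partial summation yields
$$\Big|\sum_{p>x}\frac{\xi(p)}p\Big|\le\frac54\Big(\frac1\ell+\frac1{\ell^2}\Big)<0.0079.$$
So the second product is less than $1.008\cdot3\sqrt3/\pi<1.668$. It follows that
$U<0.1122$.

Finally, $h(p)=(1-\frac1p)(1+\frac1{p^2-p})$, and
$\sum_{p\in\Pi_3}\frac1{p^2-p}<\sum_{k\ge1}\frac1{36k^2}<0.046$. Thus the product in (2) is
less than $0.1122\,e^{0.046}<0.118$. \qed

\bigskip

The next proposition disposes of the groups that involve only small primes.

\st{Proposition 2.8}{Let $G$ be a non-abelian group of order $n$. If all prime divisors of
$n$ are less than $10^4$, then $\kappa(G)<0.6$.}

\noindent Proof. Suppose that $\kappa(G)\ge0.6$. By Proposition 2.5(1),
$$w(n)\le\prod_{p<10^4}\frac p{p-1}\Big(1-\frac1{p^2}\Big)<10.1.$$
Hence $\rho(G)>0.059>20/19^2$. By Lemma 2.2, the Sylow subgroups for the primes $p\ge19$
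are normal and abelian. Let $B$ be their product.

Assume that $|G:C_G(B)|\ge3$, and let $\lambda\in\Irr(B)$. If $o(\lambda)\le2$, then the
stabilizer $G_\lambda$ is normal in $G$ and does not centralize $B$. In this case
$1\ne[B,G_\lambda]\le K_\lambda$, so $|K_\lambda|\ge19$. Thus
$o(\lambda)^3|K_\lambda|\ge19$ for every $\lambda$. Lemma 2.3(1) now gives
$\rho(G)\le1/19<0.059$, a contradiction.

Therefore $|G:C_G(B)|\le2$. By Lemma 2.4, $G$ has a normal subgroup of order $p$ for each
prime divisor $p\ge19$ of $n$. By \eqref{rho} and Lemma 2.3(4) with $N=G$, the non-linear
characters contribute to $\kappa(G)$ at most
$$\frac18\prod_{p\le17}\Big(1+\frac1p\Big)\prod_{p\ge19}\Big(1+\frac1{p^3}\Big)<0.43.$$
The linear characters contribute $\psi(G/G')/\psi(C_n)$. By Lemma 2.1, this is at most
$1/\psi(C_{|G'|})$.

If $|G'|\ge3$, we get $\kappa(G)<\frac17+0.43<0.6$. If $|G'|=2$, then $G$ is nilpotent, so
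it has a normal subgroup of order $p$ for every $p\mid n$. The same computation then gives
$\kappa(G)\le\frac13+\frac18\prod_p(1+p^{-3})<0.5$. In both cases we have a contradiction.
\qed

\bigskip

We conclude with the local computation for $S_3$. For $p\ge5$, the group $S_3$ has two
one-dimensional modules over $\mathbb F_p$ and just one other irreducible module $V$,
which is faithful of dimension $2$. Suppose that $N$ is an abelian normal subgroup of $G$
with $G/N\cong S_3$. For each prime $p$, let $N_p$ be the Sylow $p$-subgroup of $N$, and put
$y_p=\E[|K_\theta|^{-1}]$, where $\theta$ is a random character of $N_p$. We call a prime
$p\ge5$ \emph{special} if $\Omega_1(N_p)\cong V$.

\st{Lemma 2.9}{With this notation, let $p\ge5$ divide $|N|$.
\begin{enumerate}
\item[$(1)$] If $p$ is not special, then $y_p\le h(p)$.
\item[$(2)$] If $p$ is special, then $N_p\cong(\mathbb Z/p^j\mathbb Z)^2$ for some $j\ge1$,
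and
$$w(|N_p|)\,y_p=f(p)\,\frac{1+p^{-4j-2}}{1+p^{-4j-1}}.$$
Moreover, a random character of $N_p$ has a non-trivial stabilizer in $G/N$ with
probability at most $4p^{-j}$, and each non-trivial element of $G/N$ fixes it with
probability at most $p^{-j}$.
\end{enumerate}}

\noindent Proof. (1) The module $\Omega_1(N_p)$ is completely reducible. If it has a
submodule of order $p$, apply Lemma 2.3(4). Otherwise it contains $V\oplus V$. This module
has $p+1$ submodules isomorphic to $V$, any two of which generate it. By Lemma 2.3(3),
$K_\theta$ contains at least one of them with probability
$(p+1)(p^{-2}-p^{-4})+p^{-4}>1/p$. Hence $y_p\le1-p^{-1}+p^{-3}<h(p)$.

(2) Each of the submodules $\Omega_1(N_p)\cap N_p^{\,p^i}$ is trivial or equal to
$\Omega_1(N_p)$. So $N_p$ is homocyclic of rank $2$, say of exponent $p^j$. Every
non-trivial submodule contains $\Omega_1(N_p)$, and $N_p/\Omega_1(N_p)\cong N_p^{\,p}$. By
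induction on $j$, the only submodules are the subgroups $\Omega_i(N_p)$, of order $p^{2i}$,
for $0\le i\le j$. Lemma 2.3(3) now gives
$$y_p=\sum_{i=0}^{j-1}(p^{-2i}-p^{-2i-2})\,p^{-2i}+p^{-4j}=\frac{1+p^{-4j-2}}{1+p^{-2}}.$$
The formula in (2) follows from Lemma 2.1(1).

The socle of $\Irr(N_p)$ is the dual of $N_p/N_p^{\,p}\cong V$, so $S_3$ acts faithfully on
it. Hence the characters fixed by a non-trivial element of $S_3$ form a cyclic group, of
order at most $p^j$. Since $|\Irr(N_p)|=p^{2j}$ and $S_3$ has four subgroups of prime order,
the last assertions follow. \qed

\section{Proofs of the main results}

We prove the upper bound first, then its sharpness, and then the consequences.

\bigskip

\noindent\textit{Proof of Theorem 1.} By Lemma 2.1(3), we may assume that $G$ is
non-abelian. Let $t_1$ be the least integer with $\log p_{t_1}\ge160$. Bertrand's postulate
gives $\log p_{t_1}<160.7$, so $R_{t_1}<0.632<\frac7{11}$ by Lemma 2.6(2). We may therefore
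replace $t$ by $\max\{t,t_1\}$. Put $x=p_t$, so that $\log x\ge160$. We suppose that
$$\kappa(G)\ge R_t$$
and derive a contradiction.

\medskip
\emph{Step 1: the large primes.} By Lemmas 2.1(1) and 2.6(1), we have
$\rho(G)\ge R_t/M_t>1/276$. By Lemma 2.2, the Sylow $p$-subgroups of $G$ are normal and
abelian for all $p>10^4$. Let $A$ be their product, and set
$$N=C_G(A),\qquad Q=G/N,\qquad m=|Q|.$$
Since $A$ is a central Hall subgroup of $N$, we have $N=A\times D$ with
$D\trianglelefteq G$.

If $m=1$, then $D$ is non-abelian. Lemma 2.1(3) and Proposition 2.8 give
$\kappa(G)=\kappa(A)\kappa(D)<0.6<R_t$, a contradiction. So $m\ge2$.

Let $\theta=\lambda\times\eta$ be a random character of $N$. Then $\lambda$ and $\eta$ are
independent random characters of $A$ and $D$. A non-trivial element of $Q$ fixes a proper
subgroup of $\Irr(A)$, and such a subgroup has index greater than $10^4$. The orbit-counting
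lemma gives
$$\E\big[o(\lambda)^{-1}\big]\le\frac1m+\Big(1-\frac1m\Big)10^{-4}.$$
For $1/m\le u\le1$ we have $u^3-m^{-3}\le(u-m^{-1})(1+m^{-1}+m^{-2})$. Hence the
non-negative random variable $o(\lambda)^{-3}-m^{-3}$ has expectation less than $10^{-4}$.

Now $o(\theta)\ge o(\lambda)$, so Lemma 2.3(1) yields
$$\rho(G)\le\frac y{m^3}+10^{-4},\qquad\text{where}\quad
y=\E\big[\theta(1)^{-3}|K_\theta|^{-1}\big]\le1.$$
Multiply by $w(n)\le M_t$ and use $\kappa(G)>M_t/276$. Since
$\frac1{276}-10^{-4}>\frac1{284}$, we obtain
\begin{equation}\label{key}
w(n)\,y>\frac{m^3}{284}\,M_t.
\end{equation}
In particular $m^3<284$, so $2\le m\le6$.

\medskip
\emph{Step 2: $N$ is abelian and $Q\cong S_3$.} Suppose first that $D$ is non-abelian. The
character $\eta$ is linear with probability $u=1/|D'|\le\frac12$, and in that case
$D'\le K_\eta$. So
$$\E\big[\eta(1)^{-3}|K_\eta|^{-1}\big]\le u^2+\frac{1-u}8\le\frac5{16},
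\qquad\text{whence}\quad y\le\frac5{16}\,\E\big[|K_\lambda|^{-1}\big].$$
In this case put $\varepsilon=\frac5{16}$ and $B=A$. If $D$ is abelian, put $\varepsilon=1$
and $B=N$.

Let $\Pi$ be a set of primes not exceeding $x$, and let $b_p\ge p$ for $p\in\Pi$. Suppose
that, for each $p\in\Pi$ dividing $n$, the group $B$ contains a non-trivial normal
$p$-subgroup of $G$ of order at most $b_p$. Then Lemma 2.3(4) gives
$$y\le\varepsilon\prod_{p\in\Pi,\ p\mid n}h(b_p).$$
At most $t$ prime divisors of $n$ exceed $x$, and $(1+1/x)^t<1.008$ by Proposition 2.5(1).
Therefore
$$w(n)\le1.008\,M_t\prod_{p\in\Pi,\ p\nmid n}\frac p{p+1}
\le1.008\,M_t\prod_{p\in\Pi,\ p\nmid n}h(b_p).$$
Combining these two bounds with \eqref{key}, we find that
\begin{equation}\label{test}
\varepsilon\prod_{p\in\Pi}h(b_p)>\frac{m^3}{287}.
\end{equation}

The table below gives a choice of $\Pi$ for every case except the one in which $D$ is
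abelian and $Q\cong S_3$. We take $b_p=p$ unless stated otherwise. Whenever $\Pi$ is
non-empty, $Q$ is abelian of exponent dividing $b_p-1$, and the $p$-part of $n$ divides
$|B|$, for each $p\in\Pi$. So the required normal subgroups exist by Lemma 2.4. The bounds
for the products come from Lemma 2.7, whose notation we use.

\begin{center}\small
\begin{tabular}{llllll}
$D$&$Q$&$\Pi$&&$\varepsilon\prod h(b_p)<$&$m^3/287>$\\ \hline
non-abelian&$m=2$&$\Pi(3,1)\cup\Pi(3,2)$&&$0.021$&$0.027$\\
non-abelian&$m=3$&$\Pi(3,1)$&&$0.081$&$0.094$\\
non-abelian&$m=4$&$\Pi(4,1)$&&$0.081$&$0.222$\\
non-abelian&$m=5,6$&$\emptyset$&&$0.313$&$0.435$\\ \hline
abelian&$m=2$&$\{3\}\cup\Pi_3\cup\Pi(3,2)$&&$0.024$&$0.027$\\
abelian&$m=3$&$\{2,5\}\cup\Pi_3$&$b_2=4,\ b_5=25$&$0.093$&$0.094$\\
abelian&$m=4$&$\{5,13\}\cup\Pi(4,1)$&&$0.202$&$0.222$\\
abelian&$m=5$&$\{2,11,31\}\cup\Pi(5,1)$&$b_2=16$&$0.426$&$0.435$\\
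abelian&$C_6$&$\Pi(3,1)$&&$0.258$&$0.752$
\end{tabular}
\end{center}

Every row contradicts \eqref{test}. Hence $N$ is abelian and $Q\cong S_3$.

\medskip
\emph{Step 3: the case $Q\cong S_3$.} We use the notation of Lemma 2.9. Let $n_p$ be the
$p$-part of $n$ and put $\tau_p=w(n_p)y_p$. The components of $\theta$ in the groups
$\Irr(N_p)$ are independent, so
$$w(n)\,y=\prod_{p\mid n}\tau_p.$$

If $N_2=1$, then $\tau_2=w(2)=\frac43$. Otherwise $N_2$ contains a minimal normal subgroup
of $G$, of order at most $4$, and $\tau_2\le\frac32h(4)<\frac43$. Similarly,
$\tau_3=w(3)=\frac97$ if $N_3=1$. Otherwise $N_3$ contains a normal subgroup of order $3$,
and $\tau_3\le\frac43h(3)<\frac97$. For $p\ge5$, Lemma 2.9 gives $\tau_p\le1+p^{-3}$ if $p$
is not special, and $\tau_p<f(p)$ in every case.

Let $s$ be the number of special primes. If $s\le9$, then
$$w(n)\,y\le\frac{12}7\Big(\frac65\Big)^9\prod_p(1+p^{-3})<11.$$
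This contradicts \eqref{key}, because $M_t\ge252R_t>150$. So $s\ge10$.

Let $z\ge5$ be the least exponent of $N_p$ as $p$ runs over the special primes. If $z=p^j$,
then
$$\frac{1+p^{-4j-2}}{1+p^{-4j-1}}\le1-\frac12\,p^{-4j-1}\le1-\frac12\,z^{-5}.$$
At most $t-2$ primes $p\ge5$ divide $n$, and $\frac43\cdot\frac97\cdot\frac1{216}=\frac1{126}$.
Consequently
$$\frac{w(n)\,y}{216}\le R_t\Big(1-\frac12\,z^{-5}\Big).$$

If $o(\theta)<6$, then $\theta$ is fixed by one of the four subgroups of prime order of $Q$.
Apply Lemma 2.9(2) to the $s$ independent special components of $\theta$. It shows that
this event has probability at most $4z^{-s}\le4z^{-5}/5^5$. By Lemma 2.3(1),
$\rho(G)\le y/216+\Pr(o(\theta)<6)$. Since $w(n)<276R_t$, we conclude that
$$\kappa(G)\le R_t\Big(1-\frac12\,z^{-5}+\frac{1104}{3125}\,z^{-5}\Big)<R_t.$$
This contradiction proves the theorem. \qed

\bigskip

\noindent\textit{Proof of Proposition 2.} Let $N$ be the abelian normal subgroup of index
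$6$ displayed in the definition of $G=G_{t,j}$, and let $\theta$ be a random character of
$N$. All the primes $p_3,\dots,p_t$ are special. By Lemma 2.9(2),
$$\frac{w(n)}{216}\,\E\big[|K_\theta|^{-1}\big]
=R_t\prod_{i=3}^t\frac{1+p_i^{-4j-2}}{1+p_i^{-4j-1}}
\ge R_t\Big(1-\sum_{p\ge5}p^{-4j-1}\Big)\ge R_t(1-5^{-j}).$$
The same lemma, applied to $p=5$, gives $\Pr(o(\theta)<6)\le4\cdot5^{-j}$. Since
$w(n)<276R_t$, Lemma 2.3(2) yields
$$\kappa(G)\ge R_t\Big(1-5^{-j}-\frac{4\cdot276}{216}\,5^{-j}\Big)\ge R_t(1-7\cdot5^{-j}).
\eqno\qed$$

\bigskip

\noindent\textit{Proof of Theorem 3.} The sequence $R_t$ is non-decreasing and unbounded,
and $R_{t_0}\le1<R_{t_0+1}$. So the first assertion follows from Theorem 1. The second
follows from Proposition 2, with $t=t_0+1$ and $j$ large.

By Lemma 2.6(2), we have $R_t<1$ if $\log p_t\le254.675$, and $R_t>1$ if
$\log p_t\ge254.681$. Hence $\pi(e^{254.675})\le t_0\le\pi(e^{254.681})$. Now
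$e^{254.675}>4.017\cdot10^{110}$ and $e^{254.681}<4.042\cdot10^{110}$. Proposition 2.5(1)
gives
$$1.58\cdot10^{108}<\frac{4.017\cdot10^{110}}{254.175}<t_0
<\frac{4.042\cdot10^{110}}{253.181}<1.60\cdot10^{108}.\eqno\qed$$

\bigskip

\noindent\textit{Proof of Corollary 4.} By Lemma 2.6(2), $R_t\sim c\log t$ as $t\to\infty$,
where $c=5e^\gamma/2268$. An integer $n$ has at most $\log_2n$ prime divisors. So Theorem 1
shows that the upper limit is at most $c$.

Conversely, take $G=G_{t,j}$ with $j=\lceil\log t\rceil$. Then $t\le\log|G|\le2jt\log p_t$,
so $\log\log|G|\sim\log t$. By Proposition 2, $\kappa(G)\ge(c+o(1))\log t$. \qed

\bigskip

\noindent\textit{Proof of Theorem 5.} For $\lambda\in\Irr(A)$, let $H_\lambda$ be its
stabilizer in $H$. Let $\hat\lambda$ be the extension of $\lambda$ to $AH_\lambda$ that is
trivial on $H_\lambda$. The irreducible characters of $G$ over $\lambda$ are the characters
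$(\hat\lambda\eta)^G$ with $\eta\in\Irr(H_\lambda)$. Such a character has degree
$o(\lambda)=|H:H_\lambda|$. Since $A$ is cyclic and $(|A|,|H|)=1$, its kernel is
$(\ker\lambda)(\ker\eta)$. So its codegree is $\cod\lambda\cdot\cod\eta$, and
$$S_c(G)=\sum_{\lambda\in\Irr(A)}\cod\lambda\cdot\frac{\psi(H_\lambda)}{o(\lambda)}.$$
If $o(\lambda)\ge2$, then Lemma 2.1(2) gives $\psi(H_\lambda)/o(\lambda)\le\psi(H)/6$.

The characters fixed by $H$ form a subgroup $F$ of $\Irr(A)$ of index $|[A,H]|$. By coprime
action, $A=C_A(H)\times[A,H]$, and $H$ acts non-trivially on $[A,H]$. So this index is at
least $3$, and $\alpha=\psi(F)/\psi(A)\le\frac17$ by Lemma 2.1(2). Since
$S_c(C_n)=\psi(A)\psi(H)$, we obtain
$$\kappa(G)\le\alpha+\frac{1-\alpha}6\le\frac27.$$

Suppose that equality holds. Then $\alpha=\frac17$, which forces $|[A,H]|=3$. Also
$\psi(H)=3\psi(H_\lambda)$ for the subgroup $H_\lambda=C_H(A)$ of index $2$. By Lemma 2.1(1),
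this means that $|H|$ is twice an odd number. As $A$ is cyclic, $3$ does not divide
$|C_A(H)|$. It follows that $G\cong S_3\times C_k$ with $(k,6)=1$. Conversely, such a group
has $\kappa(G)=\kappa(S_3)=\frac6{21}=\frac27$. \qed

\section*{References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item H. Amiri, S.M. Jafarian Amiri, I.M. Isaacs, Sums of element orders in finite groups,
Comm. Algebra 37 (2009), 2978--2980.
\item M. Baniasad Azad, B. Khosravi, A criterion for solvability of a finite group by the
sum of element orders, J. Algebra 516 (2018), 115--124.
\item M.A. Bennett, G. Martin, K. O'Bryant, A. Rechnitzer, Explicit bounds for primes in
arithmetic progressions, Illinois J. Math. 62 (2018), 427--532.
\item R.M. Guralnick, G.R. Robinson, On the commuting probability in finite groups,
J. Algebra 300 (2006), 509--528.
\item M. Herzog, P. Longobardi, M. Maj, An exact upper bound for sums of element orders in
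non-cyclic finite groups, J. Pure Appl. Algebra 222 (2018), 1628--1642.
\item L. Iorio, M. Trombetti, Finite groups with a large normalized sum of element orders,
arXiv:2601.11253.
\item I.M. Isaacs, Character Theory of Finite Groups, Academic Press, New York, 1976.
\item M.L. Lewis, Q. Yan, On the sum of character codegrees of finite groups,
arXiv:2402.12628.
\item G. Qian, Y. Wang, H. Wei, Co-degrees of irreducible characters in finite groups,
J. Algebra 312 (2007), 946--955.
\item J.B. Rosser, L. Schoenfeld, Approximate formulas for some functions of prime numbers,
Illinois J. Math. 6 (1962), 64--94.
\end{enumerate}

\end{document}
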